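\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{^{\intercal}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Scattering and cascades on non-resonant waveguides]{Modified scattering and infinite cascades for the cubic Schr\"odinger equation on non-resonant waveguides}
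\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study small solutions of the cubic Schr\"odinger equation on the product of $\R$ with a flat torus of dimension $d\ge2$. For almost every torus and every $s>\frac d2-1$, we prove that the transverse $H^s$ norm stays bounded and that solutions scatter up to an explicit logarithmic phase. The exponent $\frac d2-1$ is the scaling exponent of the torus, and the small divisors may decay like a stretched exponential. This improves a theorem of Camps and Staffilani in the regularity, in the arithmetic hypothesis and in the conclusion. Conversely, we construct infinite energy cascades on waveguides without non-trivial resonances. They occur on a Baire-generic torus and, for $d=2$, already on tori with stretched exponential small divisors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

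\subsection{Motivations}
Let $d\ge2$, let $\T^d=(\R/2\pi\Z)^d$, and let $A$ be a real symmetric positive definite matrix. We consider
\begin{equation}\label{nls}
i\partial_tU+\Delta_AU=|U|^2U,\qquad \Delta_A:=\partial_x^2+\operatorname{div}(A\nabla_y),\qquad (x,y)\in\R\times\T^d.
\end{equation}
The fate of small solutions depends on the arithmetic of $A$. For $A=\mathrm{Id}$, Hani, Pausader, Tzvetkov and Visciglia \cite{HPTV} found small solutions with unbounded Sobolev norms. Camps and Staffilani \cite{CS} ruled out such cascades when
\begin{equation}\label{dioph}
|a\tr Ab|\ge c\,|a|^{-\tau}|b|^{-\tau}\qquad\text{for all }a,b\in\Z^d\setminus\{0\}.
\end{equation}
Their theorem holds in $H^s$ for $s>\frac d2+\frac{4\tau}{c_d}$, where $c_d\in(0,2]$ is the constant of Lemma~\ref{clusters} below. It describes solutions through a non-autonomous system that retains infinitely many quasi-resonant interactions.

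This leaves three questions. Must the regularity depend on $\tau$? Do the quasi-resonances really survive as $t\to\infty$? Is the mere absence of non-trivial resonances enough to exclude cascades? We answer all three in the negative.

\subsection{Context}
\subsubsection{Growth of Sobolev norms on tori}
Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} obtained arbitrarily large finite growth on the square torus $\T^2$. Hani \cite{Hani} superposed their configurations to get unbounded orbits of the resonant system. A recent preprint of Chen \cite{Chen} obtains unbounded orbits for the full equation on the square torus. On irrational rectangular tori, Giuliani and Guardia \cite{GG} proved finite growth by using nearly resonant rectangles. In the other direction, Bernier and Camps \cite{BC} proved long time stability under \eqref{dioph}.

\subsubsection{Modified scattering on waveguides}
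For the square torus and $d\le4$, Liu \cite{Liu} lowered the regularity required in \cite{HPTV} to $s>\frac{3d}2$. Gr\'ebert, Paturel and Thomann \cite{GPT} obtained scattering to a trivial resonant system after adding a generic convolution potential. In that model the small divisors are controlled by the low frequencies.

Wilson and Yu \cite{WY} treated Diophantine rectangular tori. For small data of regularity $N\ge10d+N_A$, they bound the $H^s$ norms with $s<N$. They also transfer the finite growth of \cite{GG} to the waveguide. To our knowledge, \cite{CS} is the best available result for generic flat tori, and no infinite cascade was known for \eqref{nls} in the absence of non-trivial resonances.

\subsection{Set up and main results}

\begin{definition}
For $N\ge1$, let $\omega(N)$ be the least non-zero element of
\[
\{1\}\cup\{|a\tr Ab|:\ a,b\in\Z^d,\ |a|,|b|\le N\}.
\]
The matrix $A$ is \emph{of type $\beta>0$} if $\omega(N)\ge\exp(-CN^\beta)$ for some $C$ and all $N\ge1$. It is \emph{non-resonant} if $a\tr Ab\neq0$ for all $a,b\in\Z^d\setminus\{0\}$. It is \emph{rectangular irrational} if it is diagonal and its diagonal entries are linearly independent over $\Q$.
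\end{definition}

Condition \eqref{dioph} holds for almost every $A$, for a suitable $\tau$. It implies that $A$ is non-resonant and of every type $\beta>0$. Likewise, almost every positive diagonal matrix is rectangular irrational and of every type.

We identify $F(x,y)=\sum_nF_n(x)e^{in\cdot y}$ with the sequence $(F_n)$. For a Hilbert space $K$, let $\|F\|_{h^s(K)}^2=\sum_n\la n\ra^{2s}\|F_n\|_K^2$, and write $h^s=h^s(\C)$. On $\R$ we use the norms
\[
\|f\|_{\Sigma_*}^2=\|f\|_{L^2}^2+\|xf\|_{L^2}^2,\qquad
\|f\|_{\Sigma_m}^2=\sum_{j+k\le m}\|x^j\partial_x^kf\|_{L^2}^2\quad(m\ge1).
\]
The strong and the weak spaces are
\[
S:=h^s(K),\quad K:=\begin{cases}\Sigma_*&\text{if }s>\frac d2,\\ \Sigma_1&\text{if }s\le\frac d2,\end{cases}
\qquad\qquad Z:=C_0(\R_\xi;h^s)\cap L^2(\R_\xi;h^s).
\]
Finally, we set
\[
s_c:=\frac d2-1,\qquad \beta_0(s,d):=\max\Big\{\min(2,s-s_c),\ \frac{c_d}2(s-s_c)\Big\}.
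\]

\begin{theorem}\label{main}
Let $d\ge2$ and $s>s_c$. Assume that either
\begin{enumerate}
\item[(i)] $A$ is non-resonant and of type $\beta<\beta_0(s,d)$, or
\item[(ii)] $A$ is rectangular irrational and of type $\beta<\min(1,s-s_c)$.
\end{enumerate}
There are $C,\eps_*>0$ such that, if $\|U(0)\|_S\le\eps\le\eps_*$, then the solution of \eqref{nls} is global, its profile $F(t)=e^{-it\Delta_A}U(t)$ belongs to $C(\R;S)$, and
\begin{equation}\label{bounds}
\sup_{t\in\R}\|U(t)\|_{L^2_xH^s_y}+\sup_{|t|\ge1}|t|^{\frac12}\|U(t)\|_{L^\infty_xH^s_y}\le C\eps.
\end{equation}
Suppose in addition that
\begin{equation}\label{extra}
s>\tfrac d2,\qquad 0\le r<r',\qquad \|U(0)\|_{H^{r'}_xL^2_y}\le\eps.
\end{equation}
Then $\sup_t\|U(t)\|_{H^r_xL^2_y}\le C\eps$, where now $C$ and $\eps_*$ also depend on $r,r'$.
\end{theorem}

Below, $\widehat F$ denotes the unitary Fourier transform in $x$.

\begin{theorem}[Modified scattering]\label{scat}
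In case \textup{(i)} of Theorem~\ref{main}, there is $\varphi\in Z$ with $\|\varphi\|_Z\le C\eps$ such that, if
\[
\widehat G_n(t,\xi):=\varphi_n(\xi)\exp\Big(-\frac i2\big(2\|\varphi(\xi)\|_{\ell^2}^2-|\varphi_n(\xi)|^2\big)\log t\Big),
\]
then $\|\widehat F(t)-\widehat G(t)\|_Z\to0$ as $t\to+\infty$. Under \eqref{extra}, also $\|F(t)-G(t)\|_{H^r_xL^2_y}\to0$.
\end{theorem}

For the converse we use lattices that contain very accurate squares.

\begin{definition}
The matrix $A$ satisfies $(\mathrm L_s)$ if there are $u_k,v_k\in\Z^2\times\{0\}^{d-2}$ with $q_k:=|u_k|+|v_k|\to\infty$ such that
\[
\rho_k:=|u_k\tr Av_k|+|u_k\tr Au_k-v_k\tr Av_k|
\]
satisfies $\rho_k\exp(Cq_k^{2s})\to0$ for every $C>0$.
\end{definition}

\begin{theorem}[Infinite cascade]\label{cascade}
Let $d\ge2$ and $s>1$, and let $A$ satisfy $(\mathrm L_s)$. For all $m\ge1$ and $\eps>0$ there is a solution of \eqref{nls}, with profile in $C([0,\infty);h^s(\Sigma_m))$, such that
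\[
\|U(0)\|_{h^s(\Sigma_m)}\le\eps,\qquad \limsup_{t\to+\infty}\|U(t)\|_{L^2_xH^s_y}=+\infty.
\]
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item For each $d\ge2$, there is a dense $G_\delta$ set of positive definite matrices, all non-resonant, for which the conclusion of Theorem~\ref{cascade} holds for every $s>1$.
\item Let $d=2$, $s>1$ and $\beta>2s$. There is a non-resonant matrix of type $\beta$ for which the conclusion of Theorem~\ref{cascade} holds.
\end{enumerate}
\end{corollary}

\begin{remark}
The hypotheses of \cite{CS} imply (i) and \eqref{extra} with $r=s$. So we recover the bound in $H^s(\R\times\T^d)$ proved there, and convergence in that space now holds towards an explicit profile. For almost every two-dimensional torus, \eqref{bounds} and Theorem~\ref{scat} hold for every $s>0$. Case (ii) is excluded in \cite{CS}. It gives bounds without the loss of transverse derivatives of \cite{WY}.
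\end{remark}

\begin{remark}
The threshold $s_c$ cannot be lowered, by the small dispersion argument of Christ, Colliander and Tao \cite{CCT}. Let $0<s<s_c$, $0\ne V_0\in C_c^\infty(\R^{1+d})$ and $M=\eps N^{d/2-s}$. The datum $MV_0(x,Ny)$ has size $O(\eps)$ in $S$. Write $U=MV(M^2t,x,Ny)$. Since $N/M\to0$ as $N\to\infty$, energy estimates show that $V-V_0e^{-it|V_0|^2}\to0$ in every $H^k$ on bounded time intervals. The $L^2_x\dot H^s_y$ norm of $V_0e^{-it|V_0|^2}$ is unbounded in $t$, so \eqref{bounds} fails.
\end{remark}

\begin{remark}
For $d=2$ and $s>1$, the supremum of the types $\beta$ that guarantee \eqref{bounds} for non-resonant $A$ lies in $[\beta_0(s,2),2s]$. It is therefore comparable to $s$. We do not determine its exact value, and we do not treat the endpoint $s=s_c$.
\end{remark}

\subsection{Idea of the proof}
As in \cite{HN,KP,HPTV,CS}, we propagate a weak norm and let a strong norm grow slowly. There are three further ingredients.

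First, the cubic term carries a factor $1/t$. An interaction with divisor $\Omega$ can be estimated trivially up to time $1/|\Omega|$, and by a normal form afterwards. Its total cost is thus $\log(1/|\Omega|)$ instead of $1/|\Omega|$. This cost is paid by a power of the highest frequency, which we gain by symmetrizing the energy as in the $I$-method \cite{I}.

Second, to go below $s=\frac d2$, we regard \eqref{nls} as an equation on $\T^d$ with values in $K$ and apply the estimates of Bourgain and Demeter \cite{BD}. A van der Corput bound, uniform in the longitudinal variables, then removes all interactions with $|\Omega|>1$ directly in the strong norm.

Third, modes of frequency $q$ and amplitude $q^{-s}$ exchange energy on the scale $\log t\sim q^{2s}$. Under $(\mathrm L_s)$ they behave during that time as if the torus were square. We exploit this with the configurations of \cite{CKSTT}, placed on nearly resonant rectangles as in \cite{GG} and superposed as in \cite{Hani,HPTV}.

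\subsection{Organization of the paper}
Section~\ref{s2} contains the multilinear estimates and the local theory. Section~\ref{s3} treats the nonlinear interactions. Theorems~\ref{main} and~\ref{scat} are proved in Section~\ref{s4}, Theorem~\ref{cascade} in Section~\ref{s5}, and Corollary~\ref{cor} in the appendix.

\subsection{Notations}
We put $\lambda_n=n\tr An$. Sums over frequencies are always restricted to $n_1-n_2+n_3=n_4$, and the output $n_4$ is also written $n$. The resonance function is
\[
\Omega=\lambda_{n_1}-\lambda_{n_2}+\lambda_{n_3}-\lambda_{n_4}=-2(n_1-n_2)\tr A(n_3-n_2).
\]
A triple $(n_1,n_2,n_3)$ is \emph{trivial} if $n_2\in\{n_1,n_3\}$. The \emph{size} of $n$ is the dyadic number $N\ge1$ with $N\le\la n\ra<2N$. The four sizes, in decreasing order, are $N_1^*\ge\dots\ge N_4^*$; note that $N_1^*\sim N_2^*$. Trilinear maps are antilinear in their second argument, and $\cN[F]$ means $\cN[F,F,F]$. Implicit constants may depend on $A$, $d$ and the fixed exponents.

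\section{Preparations}\label{s2}

\subsection{Profile equation and dispersion}
Let
\[
\cI^t[f,g,h]=e^{-it\partial_x^2}\big(e^{it\partial_x^2}f\cdot\overline{e^{it\partial_x^2}g}\cdot e^{it\partial_x^2}h\big).
\]
In terms of the profile, \eqref{nls} reads
\begin{equation}\label{profile}
i\partial_tF=\cN^t[F],\qquad \cN^t[F,G,H]_n=\sum e^{-it\Omega}\,\cI^t[F_{n_1},G_{n_2},H_{n_3}].
\end{equation}
For $t>0$ put $M_t=e^{ix^2/4t}$ and $P_tf=\widehat{M_tf}$. The formula for the free propagator gives
\begin{gather}
e^{it\partial_x^2}f(x)=(2it)^{-\frac12}e^{\frac{ix^2}{4t}}(P_tf)\Big(\frac x{2t}\Big),\qquad
P_t\cI^t[f,g,h]=\frac1{2t}P_tf\,\overline{P_tg}\,P_th,\label{factor}\\
\cI^t[f,g,h](x)=\frac1{4\pi t}\iint e^{\frac i{4t}(x_1^2-x_2^2+x_3^2-x^2)}f(x_1)\overline{g(x_2)}h(x_3)\,dx_1dx_3,\label{kernel}
\end{gather}
where $x_2=x_1+x_3-x$. We also have the Leibniz rules
\begin{equation}\label{leibniz}
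X\cI^t[f,g,h]=\cI^t[Xf,g,h]+\cI^t[f,Xg,h]+\cI^t[f,g,Xh],\qquad X\in\{ix,\partial_x\}.
\end{equation}

\begin{lemma}\label{disp}
Let $K$ be $\Sigma_*$ or $\Sigma_m$. For $t\ge1$,
\begin{gather}
\|\cI^t[f,g,h]\|_K\lesssim\la t\ra^{-1}\|f\|_K\|g\|_K\|h\|_K,\label{It}\\
\|\widehat F\|_Z+\|P_tF\|_Z+t^{\frac14}\|P_tF-\widehat F\|_Z\lesssim\|F\|_{h^s(\Sigma_*)}.\label{Pt}
\end{gather}
If $K=\Sigma_m$, then \eqref{It} also holds for $0\le t\le1$. Moreover, for $T\ge1$, $|\Omega|\ge1$ and any interval $J\subset[T,2T]$,
\begin{equation}\label{vdc}
\Big\|\int_Je^{-it\Omega}\cI^t[f,g,h]\,dt\Big\|_K\lesssim T^{-\frac12}\|f\|_K\|g\|_K\|h\|_K.
\end{equation}
\end{lemma}

\begin{proof}
Distribute the weights and derivatives by \eqref{leibniz}, and apply Young's inequality in \eqref{kernel}. Put a factor of highest order in $L^2$ and the other two in $L^1\supset\Sigma_*$. This proves \eqref{It} for $t\ge1$. For $t\le1$, use that $\Sigma_m$ is an algebra on which $e^{\pm it\partial_x^2}$ is uniformly bounded.

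Estimate \eqref{Pt} follows from Plancherel's identity, the Cauchy--Schwarz inequality and
\[
\|\la x\ra^{-1}(M_t-1)\|_{L^2\cap L^\infty}\lesssim t^{-1/4}.
\]

For \eqref{vdc}, the argument used for \eqref{It} reduces matters to
\[
\sup_{c\in\R}\Big|\int_Je^{i\phi(t)}\frac{dt}t\Big|\lesssim T^{-\frac12},\qquad\phi(t)=-t\Omega+\frac ct.
\]
If $|c|\le|\Omega|T^2/2$, then $\phi'$ is monotone and $|\phi'|\ge\frac12$ on $J$. Otherwise $|\phi''|\gtrsim T^{-1}$ on $J$. Van der Corput's lemma gives the bound in both cases.
\end{proof}

\subsection{Estimates in the transverse direction}
We use the following result of Bourgain and Demeter. For $p\ge\frac{2(d+2)}d$, $\eta>0$, any cube $\mathcal C$ of side $N\ge1$ and any unit interval $I$,
\begin{equation}\label{BD}
\Big\|\sum_{n\in\mathcal C}c_ne^{i(n\cdot y-t\lambda_n)}\Big\|_{L^p(I\times\T^d)}\lesssim N^{\frac d2-\frac{d+2}p+\eta}\|c\|_{\ell^2}.
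\end{equation}
For centered cubes, this is the discrete restriction estimate \cite[Theorem~2.2]{BD} for the separated points $(n/N,\lambda_n/N^2)$ of an elliptic paraboloid. It holds for every $A$. Galilean invariance gives the other cubes, and Minkowski's inequality gives coefficients in a Hilbert space.

The next lemma is a vector-valued form of Bourgain's argument in \cite{Bou93}.

\begin{lemma}\label{quad}
For every $\eta>0$ there is $b\in(0,\frac12)$ with the following property. Let $K$ be a Hilbert space and $I$ a unit interval. Let $\mathcal J^t:K^3\to K$, $t\in I$, be a strongly continuous family of trilinear maps of norm at most $1$. If each $F^j$ is supported on frequencies of a single size, then
\begin{equation}\label{q1}
\Big|\int_I\sum e^{-it\Omega}\big\la\mathcal J^t[F^1_{n_1},F^2_{n_2},F^3_{n_3}],F^4_{n_4}\big\ra_K\,dt\Big|
\lesssim(N_3^*N_4^*)^{s_c+\eta}\prod_{j=1}^4\|F^j\|_{H^b(\R;\ell^2(K))}.
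\end{equation}
For scalar sequences localized in the same way,
\begin{equation}\label{q2}
\sum_{|\Omega|\le1}\prod_{j=1}^4|a^j_{n_j}|\lesssim(N_3^*N_4^*)^{s_c+\eta}\prod_{j=1}^4\|a^j\|_{\ell^2}.
\end{equation}
\end{lemma}

\begin{proof}
For $F$ supported in a cube of side $N$, let $u=\sum_nF_n(t)e^{i(n\cdot y-t\lambda_n)}$. By Fourier inversion in $t$, \eqref{BD} gives
\begin{equation}\label{trans}
\|u\|_{L^p(I\times\T^d;K)}\lesssim N^{\frac d2-\frac{d+2}p+\eta'}\|F\|_{H^b(\R;\ell^2(K))}
\end{equation}
for all $\eta'>0$ and $b>\frac12$. The Bernstein and Sobolev inequalities give a similar bound with the factor $N^{d/2-d/p}$ and $b=\frac12-\frac1p$. By interpolation, for finite $p$ and each $\eta'>0$, \eqref{trans} holds with some $b<\frac12$.

The left side of \eqref{q1} is a constant times $|\int_{I\times\T^d}\la\mathcal J^t[u^1,u^2,u^3],u^4\ra_K|$. Split the two factors of largest size into cubes of side $N_3^*$. Each cube of one factor interacts with $O(1)$ cubes of the other. For each such pair, apply H\"older's inequality with exponent $d+2$ for the factor of smallest size, and with exponent $\frac{3(d+2)}{d+1}$ for the other three. Both exponents are at least $\frac{2(d+2)}d$, because $d\ge2$. By \eqref{trans} the cost is
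\[
(N_4^*)^{\frac d2-1+\eta'}(N_3^*)^{\frac{3d}2-(d+1)+3\eta'}\le(N_3^*N_4^*)^{s_c+3\eta'}.
\]
Summing over the cubes by Cauchy--Schwarz proves \eqref{q1}.

For \eqref{q2}, choose $\chi\in C_c^\infty(-\frac12,\frac12)$ with $\widehat\chi\ge0$ on $\R$ and $\widehat\chi\ge1$ on $[-1,1]$. Apply \eqref{q1} with $K=\C$, with $\mathcal J^t[f,g,h]$ a multiple of $\chi(t)f\bar gh$, and with $F^j_n(t)=|a^j_n|$ on $I=[-\frac12,\frac12]$.
\end{proof}

Until the end of Section~\ref{s4}, $s>s_c$ is fixed and $S=h^s(K)$ is as in the introduction. Let $\eta_0=\frac12(s-s_c)$, let $b$ correspond to $\eta=\eta_0$ in Lemma~\ref{quad}, and put
\[
Y(I):=H^{1-b}(I;S)\subset C(I;S).
\]
For $L\in\{\frac12,1,2,4,\dots\}$, the subscript ``$>L$'' restricts a sum to the triples in which at least two of $n_1,n_2,n_3$ have size larger than $L$. For $L=\frac12$ this is no restriction.

\begin{lemma}\label{tri}
Let $I=[t_0,t_0+1]$ with $t_0\ge1$, or with $t_0\ge0$ if $K=\Sigma_1$. Then
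\begin{gather}
\Big\|\int_{t_0}^t\cN^\tau_{>L}[F^1,F^2,F^3]\,d\tau\Big\|_{Y(I)}\lesssim\la t_0\ra^{-1}L^{-\eta_0}\prod_j\|F^j\|_{Y(I)},\label{t1}\\
\Big\|\sum_{>L,\ |\Omega|\le1}|a^1_{n_1}a^2_{n_2}a^3_{n_3}|\Big\|_{h^s}\lesssim L^{-\eta_0}\prod_j\|a^j\|_{h^s}.\label{t2}
\end{gather}
\end{lemma}

\begin{proof}
We argue by duality. Decompose the inputs into sizes $L_1\ge L_2\ge L_3$ and the output into sizes $N\lesssim L_1$. We have $N_3^*N_4^*\le L_2L_3$. Measure the inputs in $h^s$ and the test function in $h^{-s}$. Lemma~\ref{quad} then gives each piece the coefficient
\[
(N/L_1)^s(L_2L_3)^{-\eta_0}.
\]
Since $s>0$, Schur's test sums over $N$ and $L_1$. The sum over $L_3$ and $L_2>L$ is $O(L^{-\eta_0})$. This proves \eqref{t2}.

Together with \eqref{It}, the same sum bounds $\mathbf 1_I\cN_{>L}$ in $H^{-b}(\R;S)$. Since $b<\frac12$, integration from $t_0$ maps that space to $H^{1-b}(I;S)$. This proves \eqref{t1}.
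\end{proof}

\subsection{Local theory}\label{local}
The integral in \eqref{t1} is defined by density when $s\le\frac d2$. By \eqref{t1} and the contraction principle, there is $c_0>0$ such that, if $\|F(t_0)\|_S\le B$ and $B^2\le c_0\la t_0\ra$, then \eqref{profile} has a solution on $I$ with
\begin{equation}\label{loc}
\|F\|_{Y(I)}\lesssim B,\qquad\sup_{t\in I}\|F(t)-F(t_0)\|_S\lesssim\la t_0\ra^{-1}B^3.
\end{equation}

This leaves the interval $[0,1]$ when $s>\frac d2$. There $h^s$ is an algebra, so \eqref{leibniz} gives $\|\cN^t[F]\|_S\lesssim\|U\|_{L^\infty_xH^s_y}^2\|F\|_S$. The Strichartz estimate on $\R$ and Minkowski's inequality give $\|e^{it\Delta_A}f\|_{L^4_tL^\infty_xH^s_y}\lesssim\|f\|_{L^2_xH^s_y}$. For small data, a contraction then yields a solution with
\[
\|F\|_{C([0,1];S)}+\|U\|_{L^4([0,1];L^\infty_xH^s_y)}\lesssim\|U(0)\|_S.
\]
The solution in Theorem~\ref{main} is the one obtained by iterating these contractions. In all cases $\sup_{[0,1]}\|F\|_S\lesssim\eps$.

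\section{Nonlinear interactions}\label{s3}

\subsection{Decomposition}
Let $\cQ^t$ be the part of $\cN^t$ with $|\Omega|\le1$. For scalar sequences, set
\[
\cB^t[a^1,a^2,a^3]_n=\sum_{|\Omega|\le1}e^{-it\Omega}a^1_{n_1}\overline{a^2_{n_2}}a^3_{n_3}.
\]
By \eqref{t2}, $\cB^t$ is bounded on $h^s$, hence on $Z$, uniformly in $t$. By \eqref{factor},
\begin{equation}\label{QB}
P_t\cQ^t[F,G,H]=\frac1{2t}\cB^t[P_tF,P_tG,P_tH]
\end{equation}
pointwise in $\xi$. Since $P_t$ is unitary on $L^2$, this identity and \eqref{leibniz} give
\begin{equation}\label{QS}
\|\cQ^t[F]\|_S\lesssim t^{-1}\|P_tF\|_Z^2\|F\|_S.
\end{equation}

\subsection{The fast oscillations}
The next proposition holds for every $A$. We put $\kappa=\min(\frac18,\frac{\eta_0}{8d})$.

\begin{proposition}\label{average}
Let $1\le T\le T'\le2T$. Let $F$ solve \eqref{profile} on $[T,T']$, with $\|F(t)\|_S\le B$ and $B^2\le c_0T$. Then
\[
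\Big\|\int_T^{T'}(\cN^t-\cQ^t)[F(t)]\,dt\Big\|_S\lesssim T^{-\kappa}(B^3+B^5).
\]
\end{proposition}

\begin{proof}
Take a dyadic $L\ge1$ with $L\sim T^{1/(8d)}$, and write
\[
\cN^t-\cQ^t=\cN^t_{>L}-\cQ^t_{>L}+\mathcal E^t.
\]
Applying \eqref{t1} and \eqref{loc} on $O(T)$ unit intervals, we see that the first term contributes $O(L^{-\eta_0}B^3)$. So does the second, by \eqref{It} and \eqref{t2}.

In $\mathcal E^t$ we have $|\Omega|>1$, and the two smallest inputs have size at most $L$. For the sum over these triples, the Young and Cauchy--Schwarz inequalities give
\begin{equation}\label{young}
\Big\|\sum\|F^1_{n_1}\|_K\|F^2_{n_2}\|_K\|F^3_{n_3}\|_K\Big\|_{h^s}\lesssim L^d\prod_j\|F^j\|_S.
\end{equation}
Split $[T,T']$ into $O(T^{1/4})$ intervals $J$ of length at most $T^{3/4}$, and pick $t_J\in J$. By \eqref{loc}, $\|F(t)-F(t_J)\|_S\lesssim T^{-1/4}B^3$ on $J$. By \eqref{It} and \eqref{young}, replacing $F(t)$ by $F(t_J)$ on every $J$ changes the integral of $\mathcal E^t$ by $O(L^dT^{-1/4}B^5)$. Finally, \eqref{vdc} and \eqref{young} give
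\[
\sum_J\Big\|\int_J\mathcal E^t[F(t_J)]\,dt\Big\|_S\lesssim T^{\frac14}T^{-\frac12}L^dB^3.
\]
Since $L^d\sim T^{1/8}$, the proposition follows.
\end{proof}

\subsection{Almost conserved weights}
The following clustering result goes back to Bourgain \cite{Bou98}. We quote it from Berti and Maspero \cite[Theorem~2.1]{BM}, in the form used in \cite{CS}. It is needed only for the second entry in the definition of $\beta_0$.

\begin{lemma}\label{clusters}
There is $c_d\in(0,2]$ such that, for every $A$, the lattice $\Z^d$ has a partition into clusters with two properties. Within a cluster, $\la n\ra\sim\la n'\ra$. If $n$ and $n'$ lie in different clusters, then
\[
|n-n'|+|\lambda_n-\lambda_{n'}|>(|n|+|n'|)^{c_d}.
\]
\end{lemma}

\begin{lemma}\label{weights}
Assume \textup{(i)} or \textup{(ii)}. There are exponents $\beta<\theta\le\nu<s-s_c$ and weights $w_R:\Z^d\to[0,\infty)$, for $R\in\{0\}\cup[1,\infty)$, such that
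\[
\la n\ra^{2s}\mathbf 1_{\la n\ra\ge CR}\lesssim w_R(n)\lesssim\la n\ra^{2s}\mathbf 1_{\la n\ra\ge R/C}.
\]
Moreover, $\Psi_R:=w_R(n_1)-w_R(n_2)+w_R(n_3)-w_R(n_4)$ vanishes when $\Omega=0$, and
\begin{equation}\label{psi}
|\Psi_R|\lesssim(N_1^*)^{2s-\theta}(N_3^*)^\nu\qquad\text{when }|\Omega|\le1.
\end{equation}
All constants are independent of $R$.
\end{lemma}

\begin{proof}
For weights of the stated size, \eqref{psi} is clear when $N_3^*\gtrsim N_1^*$. Assume that $N_3^*\ll N_1^*$ and $|\Omega|\le1$. The two largest frequencies cannot be $n_1,n_3$ or $n_2,n_4$, since then $|\Omega|\gtrsim(N_1^*)^2$. By symmetry we may assume that they are $n_1,n_2$. Then
\begin{equation}\label{close}
|n_1-n_2|\lesssim N_3^*,\qquad|\lambda_{n_1}-\lambda_{n_2}|\lesssim(N_3^*)^2.
\end{equation}
The terms $w_R(n_3)$ and $w_R(n_4)$ are $O((N_3^*)^{2s})$, which is acceptable because $\theta\le\nu<s$. It remains to bound $D:=|w_R(n_1)-w_R(n_2)|$.

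Fix a smooth nondecreasing $\chi$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $R=0$ the cutoffs below are omitted.

\smallskip\noindent\emph{Case 1: \textup{(i)} holds and $\beta<\min(2,s-s_c)$.} Take $\theta=\nu$ strictly between $\beta$ and this minimum, and set
\[
w_R(n)=(1+\lambda_n)^s\chi\big((1+\lambda_n)/R^2\big).
\]
By \eqref{close} and the mean value theorem, $D\lesssim(N_1^*)^{2s-2}(N_3^*)^2$. This suffices, since $\theta<2$.

\smallskip\noindent\emph{Case 2: \textup{(i)} holds and $\beta<\frac{c_d}2(s-s_c)$.} Take $\nu$ close to $s-s_c$ and $\theta=c_d\nu/2$. We use the cluster weights of \cite{CS}: let $k(n)$ be the minimum of $\la\cdot\ra$ on the cluster of $n$, and set $w_R(n)=k(n)^{2s}\mathbf 1_{k(n)\ge R}$. If $N_3^*\gtrsim(N_1^*)^{c_d/2}$, then \eqref{psi} is trivial. Otherwise \eqref{close} forces $n_1$ and $n_2$ into the same cluster, so $D=0$.

In Cases 1 and 2, $\Omega=0$ only for trivial triples, and for those $\Psi_R=0$.

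\smallskip\noindent\emph{Case 3: \textup{(ii)} holds.} Take $\theta=\nu\in(\beta,\min(1,s-s_c))$. As in \cite{WY}, we use a sum over the coordinates $n^i$:
\[
w_R(n)=\sum_{i=1}^d\la n^i\ra^{2s}\chi(\la n^i\ra/R).
\]
Each summand has derivative $O(\la n^i\ra^{2s-1})$. Hence $D\lesssim(N_1^*)^{2s-1}N_3^*+(N_3^*)^{2s}$, which suffices. If $\Omega=0$, rational independence gives $(n_1^i-n_2^i)(n_3^i-n_2^i)=0$ for every $i$, so $\Psi_R=0$.
\end{proof}

\subsection{The slow oscillations}
The small divisors enter only through the following bound.

\begin{lemma}\label{log}
Let $T_0\ge1$ and $1\le t_1\le t_2$. Consider countably many real numbers $\Omega_j$ with $|\Omega_j|\ge1/T_0$, and $C^1$ functions $f_j$ on $[t_1,t_2]$ with
\[
\sum_j|f_j(t)|\le M,\qquad\sum_j|f_j'(t)|\le\frac Mt+h(t),\qquad h\ge0.
\]
Then
\[
\Big|\int_{t_1}^{t_2}\sum_je^{-it\Omega_j}f_j(t)\frac{dt}t\Big|\lesssim\big(M+\|h\|_{L^1}\big)\log\Big(1+\frac{T_0}{t_1}\Big).
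\]
\end{lemma}

\begin{proof}
Let $t_3=\max(t_1,T_0)$. The times $t\le t_3$ contribute at most $M\log(t_3/t_1)$. For $t\ge t_3$, an integration by parts gives the bound $C(M+\|h\|_{L^1})T_0/t_3$. Both $\log(t_3/t_1)$ and $T_0/t_3$ are $O(\log(1+T_0/t_1))$.
\end{proof}

Set $T_N=1/\omega(4N)$. If $n_1,n_2,n_3$ have size at most $N$ and $\Omega\ne0$, then $|\Omega|\ge1/T_N$. Since $A$ is of type $\beta$,
\begin{equation}\label{TN}
\log(1+T_N)\lesssim N^\beta.
\end{equation}

\begin{proposition}[Energy estimate]\label{energy}
Assume \textup{(i)} or \textup{(ii)}. Let $a\in C^1([1,T];h^s)$ solve
\begin{equation}\label{ode}
i\partial_ta=\frac1{2t}\cB^t[a]+g.
\end{equation}
Suppose that $\alpha:=\sup_t\|a(t)\|_{h^s}$ and $\varrho:=\int_1^T\|g\|_{h^s}\,dt$ are smaller than a constant depending only on $A,s,d$. Then, uniformly in $T$, $R\ge1$ and $1\le t\le t'\le T$,
\begin{gather}
\alpha\lesssim\|a(1)\|_{h^s}+\varrho,\label{e1}\\
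\|\mathbf 1_{\la n\ra\ge CR}\,a(t)\|_{h^s}^2\lesssim\|\mathbf 1_{\la n\ra\ge R/C}\,a(1)\|_{h^s}^2+\int_1^T\|\mathbf 1_{\la n\ra\ge R/C}\,g\|_{h^s}\,d\tau+R^{\beta-\theta},\label{e2}\\
\big|\|a(t')\|_{\ell^2}-\|a(t)\|_{\ell^2}\big|\le\int_t^{t'}\|g\|_{\ell^2}\,d\tau.\label{e3}
\end{gather}
\end{proposition}

\begin{proof}
Let $X=e^{-it\Omega}a_{n_1}\overline{a_{n_2}}a_{n_3}\overline{a_{n_4}}$. This expression is invariant under $n_1\leftrightarrow n_3$ and under $n_2\leftrightarrow n_4$. It is conjugated under $(n_1,n_3)\leftrightarrow(n_2,n_4)$. Therefore
\begin{equation}\label{identity}
\frac d{dt}\sum_nw_R(n)|a_n|^2=-\frac1{4t}\im\sum_{0<|\Omega|\le1}\Psi_RX+2\im\sum_nw_R(n)g_n\overline{a_n}.
\end{equation}
The rearrangements are justified by \eqref{t2}. The same computation with the weight $1$ proves \eqref{e3}.

Choose $0<\eta<s-s_c-\nu$. By \eqref{psi} and \eqref{q2},
\begin{align*}
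\sum_{|\Omega|\le1,\ N_1^*=N}|\Psi_R|\prod_j|a^j_{n_j}|
&\lesssim N^{-\theta}\sum_{N_3^*,N_4^*}(N_3^*)^\nu(N_3^*N_4^*)^{s_c+\eta-s}\prod_j\|a^j\|_{h^s}\\
&\lesssim N^{-\theta}\prod_j\|a^j\|_{h^s}.
\end{align*}
Also $\|\partial_ta\|_{h^s}\lesssim\alpha^3/t+\|g\|_{h^s}$. We apply Lemma~\ref{log} to the terms of \eqref{identity} with $N_1^*=N$, taking
\[
T_0=T_N,\qquad M=CN^{-\theta}\alpha^4,\qquad h=CN^{-\theta}\alpha^3\|g\|_{h^s}.
\]
By \eqref{TN}, their integral over $[1,t]$ is $O(N^{\beta-\theta}(\alpha^4+\alpha^3\varrho))$. This is summable over dyadic $N$, since $\theta>\beta$.

For $R=0$ we obtain $\alpha^2\lesssim\|a(1)\|_{h^s}^2+\alpha^4+\alpha\varrho$, which gives \eqref{e1}. For $R\ge1$, only $N\gtrsim R$ contributes, which gives \eqref{e2}.
\end{proof}

\section{A priori bounds and asymptotic behavior}\label{s4}

\subsection{A priori bounds}
\begin{proof}[Proof of Theorem~\ref{main}]
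By time reversal and \S\ref{local}, it is enough to consider $t\ge1$, with $\|F(1)\|_S\lesssim\eps$. Let $\delta=\kappa/10$. Assume that, on $[1,T]$,
\begin{equation}\label{boot}
\|\widehat F(t)\|_Z+t^{-\delta}\|F(t)\|_S\le\eps_1,
\end{equation}
where $\eps_1$ is small. We show that the left side is in fact $O(\eps+\eps_1^3)$.

\smallskip\noindent\textbf{Step 1: the strong norm.}
Let $E(t)=\int_t^T(\cN^\tau-\cQ^\tau)[F]\,d\tau$. Proposition~\ref{average}, applied on dyadic intervals, gives
\begin{equation}\label{E}
\|E(t)\|_S\lesssim\eps_1^3t^{-\kappa/2}.
\end{equation}
The corrected profile $\widetilde F=F-iE$ solves $i\partial_t\widetilde F=\cQ^t[F]$. By \eqref{Pt} and \eqref{boot}, $\|P_tF\|_Z\lesssim\eps_1$. Hence \eqref{QS} gives $\|\cQ^t[F]\|_S\lesssim\eps_1^3t^{-1+\delta}$. Integrating, we find
\[
\|F(t)\|_S\lesssim\eps+\eps_1^3t^\delta.
\]

\smallskip\noindent\textbf{Step 2: the weak norm.}
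Let $a(t)$ be the Fourier transform of $\widetilde F(t)$. By \eqref{QB}, $a\in C^1([1,T];Z)$ solves \eqref{ode} for each $\xi$, with
\[
g=\Big(\widehat{\cQ^t[F]}-P_t\cQ^t[F]\Big)+\frac1{2t}\big(\cB^t[P_tF]-\cB^t[a]\big).
\]
By \eqref{Pt}, the first bracket is $O(\eps_1^3t^{-5/4+\delta})$ in $Z$. By \eqref{Pt} and \eqref{E}, $\|P_tF-a\|_Z\lesssim\eps_1t^{-\kappa/2}$. Therefore
\begin{equation}\label{g}
\|g(t)\|_Z\lesssim\eps_1^3t^{-1-\kappa/2}.
\end{equation}
Let $\alpha(\xi)=\sup_t\|a(t,\xi)\|_{h^s}$. Apply \eqref{e1} for each $\xi$, and then take norms in $\xi$. This gives
\begin{equation}\label{alpha}
\|\alpha\|_{L^\infty\cap L^2}\lesssim\|a(1)\|_Z+\int_1^T\|g\|_Z\,dt\lesssim\eps+\eps_1^3.
\end{equation}
With \eqref{E}, it follows that $\|\widehat F(t)\|_Z\lesssim\eps+\eps_1^3$.

Now take $\eps_1=C_1\eps$, with $C_1$ large and then $\eps_*$ small. Under \eqref{boot} the smallness condition of \S\ref{local} holds at every time. By continuity, the solution is global and \eqref{boot} holds for all $t\ge1$. Together with \eqref{factor} and $\|P_tF\|_Z\lesssim\eps$, this proves \eqref{bounds}. From now on we take $T=\infty$ in the definitions of $E$, $a$ and $g$. The bounds \eqref{E}--\eqref{alpha} remain valid.

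\smallskip\noindent\textbf{Step 3: longitudinal derivatives.}
Assume \eqref{extra}. By \eqref{bounds} and \S\ref{local}, $\int_0^t\|U\|_{L^\infty_{x,y}}^2\,d\tau\lesssim\eps^2\log(2+t)$. The fractional Leibniz rule in $x$ gives
\[
\||U|^2U\|_{H^{r'}_xL^2_y}\lesssim\|U\|_{L^\infty_{x,y}}^2\|U\|_{H^{r'}_xL^2_y}.
\]
So this regularity persists, and $\|U(t)\|_{H^{r'}_xL^2_y}\lesssim\eps\la t\ra^{C\eps^2}$ by Gronwall's lemma.

Let $\mu(t,\xi)=\|\widehat F(t,\xi)\|_{\ell^2}$. For $1\le t\le t'\le2t$, the last bound together with \eqref{e3}, \eqref{E} and \eqref{g} gives
\[
\|\mu(t')-\mu(t)\|_{L^2}\lesssim\eps t^{-\kappa/2},\qquad\|\la\xi\ra^{r'}(\mu(t')-\mu(t))\|_{L^2}\lesssim\eps t^{C\eps^2}.
\]
If $\eps$ is small, H\"older's inequality yields $\|\la\xi\ra^r(\mu(t')-\mu(t))\|_{L^2}\lesssim\eps t^{-c}$ for some $c>0$. Hence $\la\xi\ra^r\mu(t)$ is $O(\eps)$ in $L^2$, and it converges in $L^2$ as $t\to\infty$.
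\end{proof}

\subsection{Asymptotic behavior}
\begin{proof}[Proof of Theorem~\ref{scat}]
By \eqref{E}, we may replace $\widehat F$ by $a$.

\smallskip\noindent\textbf{Step 1: high frequencies.}
An element of $C_0(\R;h^s)$ has precompact range, so its frequency tails tend to zero uniformly in $\xi$. This applies to $a(1)$ and to each $g(t)$. By \eqref{e2}, \eqref{g} and dominated convergence,
\begin{equation}\label{tight}
\lim_{R\to\infty}\ \sup_{t\ge1,\ \xi\in\R}\|\mathbf 1_{\la n\ra\ge R}\,a(t,\xi)\|_{h^s}=0.
\end{equation}

\smallskip\noindent\textbf{Step 2: a fixed mode.}
Fix $n$. In this step constants may depend on $n$, but not on $\xi$. Since $A$ is non-resonant, the terms of $\cB^t[a]_n$ with $\Omega=0$ add up to $\Theta_na_n$, where $\Theta_n=2\|a\|_{\ell^2}^2-|a_n|^2$. Put
\[
\Phi_n(t)=\int_1^t\Theta_n(\tau)\frac{d\tau}{2\tau},\qquad z_n=e^{i\Phi_n}a_n.
\]
Then
\[
i\partial_tz_n=\frac1{2t}\sum_{0<|\Omega|\le1}e^{-it\Omega}e^{i\Phi_n}a_{n_1}\overline{a_{n_2}}a_{n_3}+e^{i\Phi_n}g_n.
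\]
Group the terms according to the largest size $N$ of an input. If $N\gg\la n\ra$, two inputs have size comparable to $N$. So \eqref{q2}, with $a^4=\mathbf 1_{\{n\}}$, gives for this group
\[
\sum|a^1_{n_1}a^2_{n_2}a^3_{n_3}|\lesssim N^{-2s}\prod_j\|a^j\|_{h^s}.
\]
For $N\lesssim\la n\ra$ this bound is trivial. Since $|\partial_t\Phi_n|\lesssim1/t$, Lemma~\ref{log} and \eqref{g} show that, for all $t'\ge t$,
\[
|z_n(t')-z_n(t)|\lesssim e(t):=t^{-\kappa/2}+\sum_NN^{-2s}\log\Big(1+\frac{T_N}t\Big).
\]
We have $\beta<s-s_c\le s$. Hence, by \eqref{TN}, $e(t)\to0$ and
\begin{equation}\label{dini}
\int_1^\infty e(t)\frac{dt}t\lesssim1+\sum_NN^{-2s}\log^2(1+T_N)\lesssim1+\sum_NN^{2\beta-2s}<\infty.
\end{equation}
In particular $z_n(t)$ has a limit $z_n^\infty$, uniformly in $\xi$, and $\big||a_n(t)|^2-|z_n^\infty|^2\big|\lesssim e(t)$.

By \eqref{e3} and \eqref{g}, $\|a(t)\|_{\ell^2}^2$ converges at the rate $t^{-\kappa/2}$. By \eqref{tight}, its limit is $\|z^\infty\|_{\ell^2}^2$. Thus $|\Theta_n(t)-\Theta_n^\infty|\lesssim e(t)$, where $\Theta_n^\infty=2\|z^\infty\|_{\ell^2}^2-|z_n^\infty|^2$. By \eqref{dini}, $\Phi_n(t)-\frac12\Theta_n^\infty\log t$ converges uniformly in $\xi$. Consequently
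\[
\varphi_n:=\lim_{t\to\infty}e^{\frac i2\Theta_n^\infty\log t}a_n(t)
\]
exists uniformly in $\xi$, and $|\varphi_n|=|z_n^\infty|$.

\smallskip\noindent\textbf{Step 3: conclusion.}
By \eqref{tight}, this mode by mode convergence holds in $C_0(\R;h^s)$. Since $\|\varphi(\xi)\|_{h^s}\le\alpha(\xi)$, the bound \eqref{alpha} gives $\|\varphi\|_Z\lesssim\eps$. It also gives convergence in $L^2(\R;h^s)$, by dominated convergence.

Finally, assume \eqref{extra}. We showed that $\la\xi\ra^r\mu(t)$ converges in $L^2$, and its limit must be $\la\xi\ra^r\|\varphi(\xi)\|_{\ell^2}$. So the region $|\xi|>R$ contributes arbitrarily little to $\|F(t)-G(t)\|_{H^r_xL^2_y}$ when $R$ and $t$ are large. For fixed $R$, the contribution of $|\xi|\le R$ tends to zero.
\end{proof}

\section{Infinite cascades}\label{s5}

We now prove Theorem~\ref{cascade}. By considering solutions independent of $y_3,\dots,y_d$, we may assume that $d=2$. We may also assume that $\eps$ is small, and it suffices to find data of size $O(\eps)$.

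Fix $s_1\in(1,s)$. Since $h^{s_1}\subset\ell^1$, Young's inequality gives, for $\sigma\in\{s_1,s\}$,
\begin{equation}\label{tame}
\|\cB^t[a^1,a^2,a^3]\|_{h^\sigma}\lesssim\sum_j\|a^j\|_{h^\sigma}\prod_{i\ne j}\|a^i\|_{h^{s_1}}.
\end{equation}

\subsection{Unbounded orbits of the effective system}
Call $(p_1,p_2,p_3)\in(\R^2)^3$ \emph{right-angled} if $(p_1-p_2)\cdot(p_3-p_2)=0$. This includes the trivial triples. We write $|b|_s^2=\sum_p|p|^{2s}|b_p|^2$.

The following statement combines the frequency set and the toy model orbit of \cite[Section~2]{CKSTT}. The system used there differs from ours only by a conjugation and a gauge factor.

\begin{lemma}[\cite{CKSTT}]\label{iteam}
Let $s>1$ and $M>0$. There are a finite set $P\subset\Z^2$, a time $T>0$ and a solution $b:\R\to\C^P$ of
\begin{equation}\label{res}
i\partial_\tau b_p=\sum_{\substack{p_1-p_2+p_3=p\\ \text{right-angled}}}b_{p_1}\overline{b_{p_2}}b_{p_3}
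\end{equation}
with $|b(T)|_s>M|b(0)|_s>0$. Moreover, $p_1-p_2+p_3\in P$ for every right-angled triple in $P^3$.
\end{lemma}

\begin{proposition}\label{orbit}
Assume $(\mathrm L_s)$. There is $a^0$ with $\|a^0\|_{h^s}\lesssim\eps$ such that, for every $z\in[0,1]$, the solution of
\begin{equation}\label{eff}
i\partial_ta=\frac1{2t}\cB^t[a],\qquad a(1)=za^0,
\end{equation}
exists in $h^s$ for all $t\ge1$ and satisfies $\sup_t\|a(t)\|_{h^{s_1}}\lesssim\eps$. For $z=1$ it is unbounded in $h^s$.
\end{proposition}

\begin{proof}
Let $L_k$ be the matrix with columns $u_k,v_k$, and let $\mu_k=u_k\tr Au_k$. Then
\begin{equation}\label{gram}
(L_kp)\tr A(L_kp')=\mu_k\,p\cdot p'+O(\rho_k|p||p'|).
\end{equation}
For large $k$ we have $\mu_k\sim q_k^2$ and $|L_kp|\sim q_k|p|$, with constants depending only on $A$. After passing to a subsequence, $L_k/q_k$ converges to an invertible matrix $L_\infty$.

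\smallskip\noindent\textbf{Step 1: the frequencies.}
We construct disjoint finite blocks $\Lambda_j=L_{k_j}P_j$, $j\ge1$, with the following property.
\begin{itemize}
\item[$(*)$] A non-trivial triple of points of $\bigcup_j\Lambda_j$ has $|\Omega|\le1$ if and only if, for some $j$, it is the image under $L_{k_j}$ of a right-angled triple in $P_j^3$.
\end{itemize}
Suppose that $\Lambda_{<j}=\bigcup_{i<j}\Lambda_i$ has been built. Take $P,T,b$ from Lemma~\ref{iteam} with $M=4^j$. We can arrange that, for all $p,p'\in P$ and all $l\ne l'$ in $\Lambda_{<j}$,
\begin{equation}\label{generic}
p\cdot p'\ne0,\qquad(p-p')\cdot p'\ne0\ \text{ if }p\ne p',\qquad(l-l')\tr AL_\infty p\ne0.
\end{equation}
Indeed, if $P$ is replaced by $P+p_0$, each of these finitely many expressions becomes a non-zero polynomial in $p_0$. Choose $p_0\in\Q^2$ outside their zero sets, and so small that the strict inequalities of Lemma~\ref{iteam} persist. Then dilate to clear the denominators. Both operations preserve \eqref{res} and the closure property of $P$. Call the resulting set $P_j$. It does not depend on $k$.

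Now let $k\to\infty$. Since $0\notin P_j$, the set $L_kP_j$ is eventually disjoint from $\Lambda_{<j}$. Consider a non-trivial triple with at least one new point. Write the new points as $n_i=L_kp_i$. Up to exchanging $n_1$ and $n_3$, \eqref{gram} gives the following values of $-\Omega/2$:
\[
\begin{array}{l|l}
\text{new points}&(n_1-n_2)\tr A(n_3-n_2)\\ \hline
n_1,n_2,n_3&\mu_k(p_1-p_2)\cdot(p_3-p_2)+O(\rho_k)\\
n_1,n_3&\mu_k\,p_1\cdot p_3+O(q_k)\\
n_1,n_2&-\mu_k(p_1-p_2)\cdot p_2+O(q_k)\\
n_2&\mu_k|p_2|^2+O(q_k)\\
n_3&q_k(n_1-n_2)\tr AL_\infty p_3+o(q_k).
\end{array}
\]
Right-angled triples in the first row have $\Omega=O(\rho_k)$. In every other case $|\Omega|\to\infty$, by \eqref{generic}. So $(*)$ is preserved for all sufficiently large $k=k_j$. Step 2 imposes two more largeness conditions on $k_j$, which involve only the $j$-th block.

\smallskip\noindent\textbf{Step 2: the amplitudes.}
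Let $\vartheta=\eps2^{-j}q_k^{-s}/|b(0)|_s$. Set $a^0_{L_kp}=\vartheta b_p(0)$ for $p\in P_j$, and $a^0=0$ outside the blocks. Then $\|\mathbf 1_{\Lambda_j}a^0\|_{h^s}\lesssim\eps2^{-j}$.

By $(*)$, the solution of \eqref{eff} stays supported in $\bigcup_j\Lambda_j$. Its blocks $a^{(j)}=\mathbf 1_{\Lambda_j}a$ solve
\[
i\partial_ta^{(j)}=\frac1{2t}\Big(\cB^t[a^{(j)}]+2\sum_{i\ne j}\|a^{(i)}\|_{\ell^2}^2\,a^{(j)}\Big).
\]
The symmetrization used in \eqref{identity} shows that each $\|a^{(j)}\|_{\ell^2}$ is conserved. Hence
\[
\|a^{(j)}(t)\|_{h^{s_1}}\le C_j\eps q_k^{s_1-s}\le\eps2^{-j}
\]
if $k$ is large. This bounds $a$ in $h^{s_1}$, and \eqref{tame} then gives global existence in $h^s$.

Let $z=1$. The other blocks only rotate $a^{(j)}$ by a common phase. Remove this phase, and write $a_{L_kp}(t)=\vartheta c_p(\tau)$ with $\tau=\frac12\vartheta^2\log t$. Then $c(0)=b(0)$, and $c$ solves \eqref{res} with each term multiplied by $e^{-it\Omega}$. The time $\tau=T$ corresponds to $t_j=\exp(Cq_k^{2s})$, with $C$ independent of $k$. By $(\mathrm L_s)$,
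\[
\sup_{t\le t_j}|e^{-it\Omega}-1|=O(t_j\rho_k)\to0\qquad\text{as }k\to\infty.
\]
The system \eqref{res} is finite-dimensional and independent of $k$. So Gronwall's lemma gives $c(T)\to b(T)$. For large $k$ we conclude that
\[
\|a(t_j)\|_{h^s}\gtrsim\vartheta q_k^s|b(T)|_s\ge\eps2^j,
\]
with a constant independent of $j$.
\end{proof}

\subsection{Construction of the solution}
We solve a final state problem, in the spirit of \cite{Ozawa,HPTV}.

\begin{proof}[Proof of Theorem~\ref{cascade}]
Write $S_m=h^s(\Sigma_m)$ and $\gamma=\frac1{10(m+1)}$. By \eqref{It} and Young's inequality,
\begin{equation}\label{Sm}
\|\cN^t[F^1,F^2,F^3]\|_{S_m}\lesssim\la t\ra^{-1}\prod_j\|F^j\|_{S_m},\qquad t\ge0.
\end{equation}

\smallskip\noindent\textbf{Step 1: an approximate solution.}
Fix $\chi\in C_c^\infty(\R;[0,1])$ equal to $1$ on $[-1,1]$. Let $a(t,\xi)$ solve \eqref{eff} with $z=\chi(\xi)$, and define $G$ by $\widehat G=a$. By Proposition~\ref{orbit}, $G$ is unbounded in $L^2_xH^s_y$.

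Differentiate \eqref{eff} $j$ times in $\xi$ and use \eqref{tame}. In the resulting inequality for $\|\partial_\xi^ja\|_{h^\sigma}$, this norm itself appears with the coefficient $C\|a\|_{h^{s_1}}^2/t\lesssim\eps^2/t$. All other terms involve only fewer derivatives or, when $\sigma=s$, the norm $\|\partial_\xi^ja\|_{h^{s_1}}$. By Gronwall's lemma and induction on $j$, taking first $\sigma=s_1$ and then $\sigma=s$, we get $\|\partial_\xi^ja\|_{h^s}\lesssim\eps t^{C_j\eps^2}$. Since $a$ is supported in $\operatorname{supp}\chi$, for small $\eps$ we obtain
\begin{equation}\label{G}
\sup_\xi\|a(t,\xi)\|_{h^{s_1}}\lesssim\eps,\qquad\|G(t)\|_{S_{m+2}}\lesssim\eps t^\gamma.
\end{equation}

Write $\cN^t[G]-i\partial_tG=R_1+R_2$, where
\[
(\widehat{R_2})_n=\frac1{2t}\sum_{|\Omega|>1}e^{-it\Omega}a_{n_1}\overline{a_{n_2}}a_{n_3}.
\]
By \eqref{factor}, $R_1$ is the error made in replacing each factor $M_t^{\pm1}$ in $\cN^t[G]$ by $1$. The space $\Sigma_m$ is an algebra and is invariant under the Fourier transform. For $t\ge1$, the operators $M_t^{\pm1}$ are uniformly bounded on each $\Sigma_m$, and $M_t^{\pm1}-1$ maps $\Sigma_{m+2}$ to $\Sigma_m$ with norm $O(1/t)$. Hence $\|R_1\|_{S_m}\lesssim\eps^3t^{-2+3\gamma}$.

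In $R_2$ we integrate by parts in time, using $|\Omega|>1$ and $\|\partial_tG\|_{S_m}\lesssim\eps^3t^{-1+3\gamma}$. Altogether,
\begin{equation}\label{source}
\Big\|\int_t^\infty(R_1+R_2)\,d\tau\Big\|_{S_m}\lesssim\eps^3t^{-1+5\gamma}\le\eps^3t^{-\frac12}.
\end{equation}

\smallskip\noindent\textbf{Step 2: a norm in which $G$ acts as a small multiplier.}
Let $W_t(n)=\la n\ra^{s_1}+t^{-\gamma}\la n\ra^s$. The norm $\|W_t\,\cdot\,\|_{\ell^2}$ is an algebra norm for convolution, uniformly in $t$. Define
\[
\|D\|_t=\sum_{j+k\le m}t^{-\gamma(j+k)}\|W_t\,x^j\partial_x^kD\|_{L^2_x\ell^2_n}.
\]
For $1\le t\le\tau$ we have
\begin{equation}\label{compare}
t^{-\frac1{10}}\|D\|_{S_m}\lesssim\|D\|_t\lesssim\|D\|_{S_m},\qquad\|D\|_t\le(\tau/t)^{\frac1{10}}\|D\|_\tau.
\end{equation}
We claim that, for $j+k\le m$,
\[
\sup_\xi\|W_t\,P_t(x^j\partial_x^kG)(\xi)\|_{\ell^2}\lesssim\eps t^{\gamma(j+k)}.
\]
For $j+k\ge1$, the left side is $O(\|G\|_{S_{m+1}})$ by \eqref{Pt}, and \eqref{G} applies. For $j=k=0$, \eqref{Pt} bounds it by a constant times
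\[
\sup_\xi\|a\|_{h^{s_1}}+(t^{-\gamma}+t^{-1/4})\|G\|_{S_1}\lesssim\eps.
\]
The claim, \eqref{leibniz} and \eqref{factor} give
\begin{equation}\label{linear}
\|\cN^t[D,G,G]\|_t+\|\cN^t[G,D,G]\|_t+\|\cN^t[G,G,D]\|_t\lesssim\eps^2t^{-1}\|D\|_t.
\end{equation}

\smallskip\noindent\textbf{Step 3: the fixed point.}
The function $F=G+D$ solves \eqref{profile} provided that
\[
D(t)=i\int_t^\infty\big(\cN^\tau[G+D]-\cN^\tau[G]\big)\,d\tau+i\int_t^\infty(R_1+R_2)\,d\tau.
\]
Consider the ball of all $D\in C([1,\infty);S_m)$ with $\sup_tt^{1/2}\|D(t)\|_t\le\eps$. On this ball $\|D(t)\|_{S_m}\lesssim\eps t^{-2/5}$. Use \eqref{linear} for the terms linear in $D$, and \eqref{Sm} and \eqref{G} for the others. This gives
\[
\|\cN^\tau[G+D]-\cN^\tau[G]\|_\tau\lesssim\eps^3\big(\tau^{-\frac32}+\tau^{-\frac95+\gamma}\big)\lesssim\eps^3\tau^{-\frac32}.
\]
By \eqref{compare} and \eqref{source}, the right side of the equation for $D$ has $\|\cdot\|_t$ norm $O(\eps^3t^{-1/2})$. The same estimates give a Lipschitz constant $O(\eps^2)$ on the ball. So there is a fixed point.

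We have $\|F(1)\|_{S_m}\lesssim\eps$. By \eqref{Sm}, the solution extends back to $t=0$ with $\|F(0)\|_{S_m}\lesssim\eps$. Finally, $\|F(t)-G(t)\|_{S_m}\to0$, so $\|U(t)\|_{L^2_xH^s_y}$ is unbounded as $t\to+\infty$.
\end{proof}

\appendix
\section{Arithmetic examples}

\begin{proof}[Proof of Corollary~\ref{cor}]
(1) Let $O_k$ be the set of matrices $A$ for which there are $u,v\in\Z^2\times\{0\}^{d-2}$ with $q=|u|+|v|\ge k$ and
\[
|u\tr Av|+|u\tr Au-v\tr Av|<\exp(-e^q).
\]
This set is open. It contains every $A$ whose upper left $2\times2$ block is $B\tr B$ with $B\in GL_2(\Q)$: take for $u,v$ the columns of a large integer multiple of $B^{-1}$. So $O_k$ is dense. Every matrix in $\bigcap_kO_k$ satisfies $(\mathrm L_s)$ for all $s$. The non-resonant matrices form the complement of countably many hyperplanes. Baire's theorem and Theorem~\ref{cascade} conclude the proof.

\smallskip
(2) Choose odd primes $q_j$, with $q_1$ large and $\exp(q_j^\beta)\le q_{j+1}\le4\exp(q_j^\beta)$. Choose integers $p_j$ with $p_1/q_1\in[\frac13,\frac23]$ and $|p_{j+1}/q_{j+1}-p_j/q_j|\le1/q_{j+1}$. Then $0<p_j<q_j$, and $\zeta=\lim p_j/q_j\in(0,1)$ satisfies $|\zeta-p_j/q_j|\le2/q_{j+1}$. Let
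\[
A=\begin{pmatrix}1&\zeta\\ \zeta&2\zeta^2\end{pmatrix},\qquad u_j=(p_j,0),\qquad v_j=(-p_j,q_j).
\]
If $\zeta$ is replaced by $p_j/q_j$, these vectors become $A$-orthogonal and of equal $A$-length. Hence $\rho_j\lesssim q_j^2\exp(-q_j^\beta)$. Since $|u_j|+|v_j|\sim q_j$ and $\beta>2s$, condition $(\mathrm L_s)$ holds.

It remains to bound the divisors. Let $a,b\in\Z^2\setminus\{0\}$ with $|a|,|b|\le N$. Then $a\tr Ab=f(\zeta)$, where
\[
f(X)=a_1b_1+(a_1b_2+a_2b_1)X+2a_2b_2X^2
\]
is a non-zero polynomial. Let $j$ be the least index with $q_j>N$. The leading coefficient of $f$ is $2a_2b_2$, $a_1b_2$, $a_2b_1$ or $a_1b_1$, so it is not divisible by the odd prime $q_j$. Hence $f(p_j/q_j)\ne0$, and $|f(p_j/q_j)|\ge q_j^{-2}$. On the other hand,
\[
|f(\zeta)-f(p_j/q_j)|\le\frac{12N^2}{q_{j+1}}\le\frac1{2q_j^2}.
\]
Thus $|a\tr Ab|\ge\frac12q_j^{-2}$. Either $j=1$, or $q_{j-1}\le N$ and then $q_j\le4\exp(N^\beta)$. So $A$ is non-resonant and of type $\beta$.
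\end{proof}

\end{document}
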